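\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}

\title{Optimal Mixing of Face Flips on the Triangle Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mountain-valley (MV) assignment of a piece of the triangle lattice is \emph{locally valid} if every interior vertex meets either two or four mountain creases. The \emph{face-flip Markov chain} repeatedly picks a random face and tries to reverse the creases around it, rejecting the move if local validity would be lost. Hull, Michelen, and Yap conjectured that on a triangle lattice with $n$ faces this chain mixes in $O(n\log n)$ steps. In this paper we prove their conjecture, for every simply connected region of the lattice and with a constant that does not depend on the shape of the region. We also prove a matching lower bound, so the mixing time is $\Theta(n\log n)$.
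\end{abstract}

\section{Introduction}

A {\em crease pattern} is a set of line segments, the {\em creases}, that divides a sheet of paper into {\em faces}. A {\em mountain-valley (MV) assignment} specifies the direction in which each crease is to be bent. It is {\em locally valid} if a small disk around each interior vertex can be folded flat as specified. The uniform distribution on locally valid assignments is a basic model of a randomly folded sheet, and for several quadrilateral patterns it has been studied as a lattice model in statistical mechanics~\cite{Assis}.

A natural way to sample from this distribution is by {\em face flips}, each of which reverses all the creases around one face. Hull, Michelen, and Yap~\cite{HMY} showed that the resulting Markov chain mixes in polynomial time for the square grid, the square twist tessellation, the Miura-ori, and the single-vertex pattern. Each of their three tessellations reduces to a familiar model. For the first two the chain is a random walk on a hypercube. For the Miura-ori it corresponds to recoloring a 3-colored grid~\cite{GH,GMP}.

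The lattice of equilateral triangles has resisted this approach. Akitaya et al.~\cite{ADEHJL} proved that face flips connect its locally valid assignments in linearly many steps, and that finding a shortest flip sequence is NP-hard. Hull, Michelen, and Yap conjectured that its mixing time is $O(n\log n)$, where $n$ is the number of faces~\cite[Conclusion]{HMY}. We know of no earlier polynomial bound for this chain.

There are two obstacles to applying general criteria for rapid mixing. First, when the model is written with one binary variable per face, each vertex imposes a constraint that fails with probability $1/16$ and shares variables with six others. This is outside the usual symmetric condition of the Lov\'asz Local Lemma, and far outside the range of sampling results such as~\cite{Moitra}. Second, one cannot expect fast decay of correlations after an arbitrary set of variables is fixed. If all downward-pointing triangles receive the same value, then the others are subject to the ground-state condition of the triangular Ising antiferromagnet, whose correlations decay only polynomially~\cite{Stephenson}.

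In this paper we prove the conjecture. To avoid the second obstacle, we separate the two halves of a region by deleting the constraints on a line between them, leaving the variables along that line free. We then show that the cost of restoring one deleted constraint is almost independent of what happens far away.

In more detail, Section~\ref{sec:prelim} sets up the model. In Section~\ref{sec:local} we use face flips to bound the probability that a constraint fails, and to show that two assignments which differ in a bounded region are joined by flips near that region. In Section~\ref{sec:decay} we prove that the two ends of a long box are nearly independent, whatever is fixed along its sides. In Section~\ref{sec:mixing} we deduce the conjectured bound for all simply connected regions (Theorem~\ref{thm:upper}) and show that it is tight (Theorem~\ref{thm:lower}).

\section{Preliminaries}\label{sec:prelim}

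A {\em sheet} is a simple polygon $P$ whose interior meets the interior of each lattice triangle in a connected or empty set. Convex polygons are sheets, and so are simple polygons made of whole triangles. The lattice edges that pass through the interior of $P$ give its creases. We identify each face of $P$ with the lattice triangle containing it. Throughout, $n\ge2$ is the number of faces of $P$, and $\Lambda$ is the set of lattice vertices in the interior of $P$. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

At a vertex whose angles are all equal, Maekawa's condition that the numbers of mountains and valleys differ by two is both necessary and sufficient for folding flat~\cite{Hull}. For our lattice this says the following.

\begin{theorem}[Maekawa's condition]\label{thm:maekawa}
An MV assignment of a sheet is locally valid if and only if every vertex of $\Lambda$ meets exactly two or exactly four mountains.
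\end{theorem}

One step of the {\em face-flip chain} picks a face of $P$ uniformly at random and tosses a fair coin. The face is flipped if the coin shows heads and the result is locally valid. The chain is lazy and symmetric. Its {\em mixing time} $\tmix(\varepsilon)$ is the least $t$ such that, from every starting state, the distribution after $t$ steps is within total variation distance $\varepsilon$ of uniform.

We use affine coordinates in which the vertices of the lattice are the points of $\Z^2$. The {\em cell} $[i,i+1]\times[j,j+1]$ consists of an {\em up face} $U(i,j)$, containing $(i,j)$, and a {\em down face} $D(i,j)$, containing $(i+1,j+1)$. Up and down are the two {\em types}, and they alternate around each vertex. The faces at $(i,j)$ are
$$U(i,j),\ U(i-1,j),\ U(i,j-1)\qquad\mbox{and}\qquad D(i-1,j),\ D(i,j-1),\ D(i-1,j-1).$$
Exchanging the two coordinates is a symmetry of the lattice.

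A {\em configuration} $s$ gives each face a {\em spin} $\pm1$, and $s^F$ denotes $s$ with the spin of $F$ negated. A vertex is {\em bad} if its three up faces have equal spins and its three down faces have equal spins. Otherwise it is {\em good}. Two distinct bad patterns at a vertex differ in at least three faces, so changing one or two faces at a bad vertex makes it good. We call $s$ {\em valid} if every vertex of $\Lambda$ is good.

\begin{lemma}\label{lem:spins}
Declare a crease to be a mountain when the faces on its two sides have different spins. This defines a two-to-one map from the valid configurations on the faces of $P$ onto the locally valid MV assignments. Negating the spin of a face corresponds to flipping that face.
\end{lemma}

\begin{proof}
A configuration produces an even number of mountains at each vertex of $\Lambda$. This number is 0 or 6 exactly when the spins around the vertex are constant or alternating, that is, when the vertex is bad. Conversely, a locally valid assignment has an even number of mountains at each vertex of $\Lambda$. As $P$ is simply connected, every generic closed curve in its interior crosses an even number of mountains. The spin of one face may therefore be chosen freely, and it determines all the others consistently. The last statement is immediate.
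\end{proof}

So the face-flip chain is the image of a chain on valid configurations that flips one spin at a time. It will be convenient to give spins to the faces outside $P$ as well. These faces contain no vertex of $\Lambda$, so their spins are unconstrained.

A {\em box} $R$ is the set of faces in an integer translate of $[0,a]\times[0,b]$, where the {\em width} $a$ and the {\em height} $b$ are integers, {\em both at least $3$}. Let $V(R)$ be the set of vertices of these faces. For $v\in V(R)$, let $d(v)$ be the graph distance from $v$ to the boundary of $R$. If $d(v)\geq1$, then all six faces at $v$ are in $R$, and we call $v$ an {\em inner} vertex of $R$.

Given any spins $\tau$ outside $R$ and any $W\subseteq V(R)$, let $Z^\tau(W)$ be the number of ways to choose the spins in $R$ so that all vertices of $W$ are good. Lemma~\ref{lem:fill} will show that this number is positive. For $v\in W$ put
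$$p^\tau_v(W)=\frac{Z^\tau(W)}{Z^\tau(W\setminus v)}.$$
This is the probability that $v$ is good when only the other vertices of $W$ are required to be.

\section{Local reconfiguration}\label{sec:local}

This section contains the combinatorial part of the proof. We first fill boxes with arbitrary surroundings, then study what can prevent a face from being flipped, and finally connect configurations that differ only in a small box.

\subsection{Filling a box}

\begin{lemma}\label{lem:fill}
For every box $R$ and all spins $\tau$ outside it, the spins in $R$ can be chosen so that every vertex of $V(R)$ is good.
\end{lemma}

\begin{proof}
Let $R=[0,a]\times[0,b]$. The only face of $R$ at $(0,0)$ is $U(0,0)$. Choose its spin to make this corner good, and let the spins of the up faces alternate from there along the bottom row and the left column. Likewise, choose the spin of $D(a-1,b-1)$ to make $(a,b)$ good, and let the down faces alternate along the top row and the right column. Every boundary vertex that is not a corner now lies on two faces of the same type with different spins, so it is good.

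If $(a,0)$ is bad, negate $D(a-1,0)$. The only other boundary vertex on this face is $(a,1)$, and we make it good by choosing the spin of its last unassigned face, $U(a-1,1)$. Treat $(0,b)$ and $(1,b)$ symmetrically, using $D(0,b-1)$ and $U(1,b-1)$.

Give the remaining up faces arbitrary spins. The remaining down faces are the faces $D(i-1,j-1)$ for which $(i,j)$ is an inner vertex. Working from top to bottom, give $D(i-1,j-1)$ the spin opposite to that of $D(i-1,j)$. This makes $(i,j)$ good.
\end{proof}

\subsection{Blocked faces}

Suppose that $s$ is good on a set $W$ of vertices and that we wish to keep it so. A vertex $v\in W$ {\em blocks} a face $F$ if $v$ is bad in $s^F$. A face blocked by no vertex is {\em flippable}. Since bad patterns differ in at least three faces, each vertex blocks at most one face. The next two lemmas are spin versions of an argument of Akitaya et al.~\cite[Section~5]{ADEHJL}.

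\begin{lemma}\label{lem:neighbor}
Let $F=vxy$ and $F'=vxz$ be adjacent faces, and suppose that the three faces at $v$ of the same type as $F$ have equal spins. If $x$ blocks $F$, then neither $x$ nor $z$ blocks $F'$.
\end{lemma}

\begin{proof}
The vertex $x$ blocks only one face. Let $G$ and $H$ be the neighbors of $F'$ across $vz$ and $xz$. Both have the same type as $F$. We have $s(G)=s(F)$ because $G$ contains $v$, and $s(H)=-s(F)$ because $H$ contains $x$, which is bad in $s^F$. Both $G$ and $H$ contain $z$, so $z$ is good in $s^{F'}$.
\end{proof}

\begin{lemma}\label{lem:unblock}
Any face $F$ can be made flippable by at most three preparatory flips, each of which keeps $W$ good. Each face used in a preparatory flip meets $F$ in a single vertex, and that vertex blocks $F$ at the outset.
\end{lemma}

\begin{proof}
Suppose that $v$ blocks $F$. Three faces meet $F$ in $v$ alone, namely the face $F^*$ opposite $F$ and its two neighbors at $v$. None of them is blocked by $v$. The type of $F^*$ differs from that of $F$, so the three faces of that type at $v$ have equal spins. By Lemma~\ref{lem:neighbor}, if $F^*$ is not flippable, then one of its two neighbors at $v$ is.

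After one of these three faces is flipped, $v$ no longer blocks $F$, and nothing has changed at the other vertices of $F$. Repeat for each vertex that blocks $F$.
\end{proof}

\begin{lemma}\label{lem:apriori}
For every box $R$, all $\tau$, and all $v\in W\subseteq V(R)$, we have $p_v^\tau(W)\ge2^{-18}$. If $v$ is an inner vertex, then $p_v^\tau(W)\ge3/4$.
\end{lemma}

\begin{proof}
For the first bound, take a $3\times3$ box $B\subseteq R$ containing all faces of $R$ at $v$, and condition on the spins outside $B$. At most $2^{18}$ equally likely configurations remain. By Lemma~\ref{lem:fill}, $v$ is good in at least one of them.

Now let $v$ be inner, and let $s$ be good on $W\setminus v$ and bad at $v$. We consider flips that keep $W\setminus v$ good. By Lemma~\ref{lem:neighbor}, in the cycle of six faces around $v$, every blocked face is next to a flippable one. Hence either at least three of the six are flippable, or two opposite ones are. Opposite faces share only $v$, so in the second case we can also flip both.

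In either case $s$ yields three distinct configurations that are good on $W$, each obtained by flipping at most one up face and at most one down face at $v$. Any one of these determines $s$, since the flipped faces are those that disagree with the other two faces of their type at $v$. So there are at least three times as many configurations with $v$ good as with $v$ bad.
\end{proof}

\subsection{Reconfiguring near a box}

The connectivity proof in~\cite{ADEHJL} sweeps across the whole sheet toward a canonical assignment. We need a version that stays in a bounded region. We obtain it by first building a frame that insulates the region from its surroundings, and then sweeping inside the frame.

\begin{lemma}\label{lem:connect}
For every $L$ there is a $K$ with the following property, for every sheet. If $R$ is a box with sides at most $L$, then any two valid configurations that agree outside $R$ are joined by a sequence of valid flips of faces within distance $K$ of $R$.
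\end{lemma}

\begin{proof}
After a translation, we may choose a triangle $Q=\{(i,j):i,j\ge0,\ i+j\le m\}$ with $m=O(L)$ that contains $R$, so that every vertex of $R$ is at distance at least 3 from $\partial Q$. Call a vertex of $\partial Q$ {\em shielded} if it lies on two faces outside $Q$ that have the same type and different spins. A shielded vertex is good whatever the spins in $Q$ are. Below, whenever we flip a prescribed face, we first make the preparatory flips of Lemma~\ref{lem:unblock}, with $W=\Lambda$.

\paragraph{Step 1. The corners.} Each corner of $Q$ lies on two up faces outside $Q$. If their spins agree, flip one of them. The corner does not block this flip, so no preparatory flip involves a face at this corner, and the other corners are too far away to be affected. All three corners are now shielded.

\paragraph{Step 2. The sides.} Let $v_0,\dots,v_m$ be the vertices along a side of $Q$, and let $F_i$ be the down face outside $Q$ on the edge $v_{i-1}v_i$. For $i=2,\dots,m$, flip $F_i$ if its spin equals that of $F_{i-1}$. This shields $v_{i-1}$.

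Neither $v_{i-1}$ nor the shielded corner $v_m$ can block this flip. A preparatory flip at $v_i$, for $i<m$, uses $F_{i+1}$ or a face of $Q$. A preparatory flip at the third vertex of $F_i$ uses a face disjoint from $Q$. So no earlier shield is disturbed, and after treating all three sides we have shielded all of $\partial Q$.

Steps 1 and 2 depend only on faces that have a vertex within distance 2 of $\partial Q$. We can therefore make the same flips in both of the given configurations, after which they still agree outside $Q$.

\paragraph{Step 3. The inside.} For $j=1,\dots,m-2$, and for each $j$ for $i=1,\dots,m-j-1$, flip $D(i,j-1)$ if its spin equals that of $D(i-1,j-1)$. The vertex $(i,j)$ does not block this flip. Nor does $(i+1,j-1)$, which either is shielded or lies on two down faces of different spins in the previous row. If $(i+1,j)$ blocks it, then that vertex is not on $\partial Q$, and the preparatory flip uses $D(i+1,j-1)$ or a face of $Q$ in the next row. So earlier work is again undisturbed.

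Now every vertex inside $Q$ lies on two down faces with different spins, and the up faces of $Q$ can be flipped at will. Give each $U(i,j)$ in $Q$ the spin $(-1)^i$. The down faces of $Q$ can then be flipped at will, and we give them all the spin $1$. Both of the given configurations have now been taken to the same configuration.
\end{proof}

\section{Decay of boundary influence}\label{sec:decay}

In Section~\ref{sec:one} we show that $p_v^\tau(W)$ hardly depends on $\tau$ when $v$ is deep inside the box. In Section~\ref{sec:cut} we apply this to all the vertices on a line across the box.

\subsection{Adding one constraint}\label{sec:one}

For a finite set $X$ of faces, write $s_X=\prod_{F\in X}s(F)$. Let $\cX_v$ be the collection of the 15 nonempty sets of faces at $v$ that contain an even number of faces of each type, and put $\varphi_v=\sum_{X\in\cX_v}s_X$. The indicator that three spins $s_1,s_2,s_3$ agree is $(1+s_1s_2+s_1s_3+s_2s_3)/4$. Hence
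\begin{equation}\label{eq:fourier}
1+\varphi_v=16\cdot\mathbf 1[v\mbox{ is bad}],\qquad\quad \psi_v:=1-\frac{\varphi_v}{15}=\frac{16}{15}\cdot\mathbf 1[v\mbox{ is good}].
\end{equation}
Expanding products of the $\psi_v$ will give a recursion of the kind used for polymer models~\cite{GK}. We will stop the expansion before it reaches the boundary, and use Lemma~\ref{lem:apriori} to control the unexpanded factors. We begin by counting the terms that can appear.

For a finite connected set $S$ of vertices, let $N(S)$ be the number of families $(X_u)_{u\in S}$, with $X_u\in\cX_u\cup\{\emptyset\}$, in which every face occurs an even number of times. This is the mean of $\prod_{u\in S}(1+\varphi_u)$ for independent uniform spins. Let $T(S)$ be the number of faces that touch $S$, meaning that they contain a vertex of $S$. Adjacent vertices share one face of each type. So all vertices of $S$ are bad exactly when the spin is constant on each type among these $T(S)$ faces, and \eqref{eq:fourier} gives
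\begin{equation}\label{eq:N}
N(S)=4\cdot16^{|S|}\,2^{-T(S)}.
\end{equation}

\begin{lemma}\label{lem:count}
Let $\theta=125/126$. For every vertex $v$,
$$\sum_{S}(|S|-1)\,N(S)\,(12\theta)^{-|S|}\le0.92,$$
where the sum is over the finite connected sets $S\ni v$ with $|S|\ge3$.
\end{lemma}

\begin{proof}
Generate the connected sets containing $v$ by a decision tree. At the root only $v$ is accepted. At each node, take the first undecided vertex adjacent to an accepted one, in some fixed order, and either accept or reject it. Every finite connected $S\ni v$ is the accepted set of a leaf.

Let $\lambda=2.6^{1/6}$. Give a node with accepted set $I$ the weight $N(I)\,10^{-|I|}\lambda^{m}$, where $m$ counts the pairs $(F,u)$ such that $F$ touches $I$ and $u$ is an undecided vertex of $F$. The root has weight $\lambda^{12}/10=0.676$, and every leaf has $m=0$.

Suppose that the vertex being decided lies on $j$ faces that touch $I$, so $2\le j\le6$. Rejecting it lowers $m$ by $j$. Accepting it multiplies $N(I)$ by $2^{j-2}$, by \eqref{eq:N}, and replaces $m$ by at most $m-j+2(6-j)$. The two children therefore weigh no more than their parent provided that $1+2^{j-2}\lambda^{12-2j}/10\le\lambda^j$. This holds in all five cases:
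$$\begin{array}{c|ccccc}
j&2&3&4&5&6\\ \hline
1+2^{j-2}\lambda^{12-2j}/10&<1.36&1.52&<1.76&<2.11&2.6\\
\lambda^j&>1.37&>1.61&>1.89&>2.21&2.6
\end{array}$$
Thus $\sum_{S\ni v}N(S)10^{-|S|}\le0.676$. The set $\{v\}$ contributes $0.1$ and the six pairs contribute $0.06$, which leaves at most $0.516$ for the larger sets. Finally, $10/(12\theta)=0.84$, and $(k-1)\,0.84^k$ is largest at $k=7$, where it is below $1.78$. The sum in the lemma is at most $0.516\cdot1.78<0.92$.
\end{proof}

\begin{theorem}\label{thm:decay}
For every box $R$, all $v\in W\subseteq V(R)$, and any two choices $\tau,\tau'$ of spins outside $R$,
$$\bigl|\log p_v^\tau(W)-\log p_v^{\tau'}(W)\bigr|\le C\,\theta^{d(v)}.$$
\end{theorem}

\begin{proof}
If $d(v)=0$, this follows from the first part of Lemma~\ref{lem:apriori}. Assume that $d=d(v)\ge1$. Let $\E$ average over independent uniform spins in $R$, with $\tau$ outside, and define
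$$G(Y,W)=\E\Bigl[s_Y\prod_{u\in W}\psi_u\Bigr],\qquad z(W)=G(\emptyset,W),\qquad \rho_u(W)=\frac{z(W\setminus u)}{z(W)}=\frac{15}{16\,p_u^\tau(W)}.$$
Since $\psi_u\ge0$, we have $|G(Y,W)|\le z(W)$. By Lemma~\ref{lem:apriori}, for every inner vertex $u$ and every $W\ni u$,
\begin{equation}\label{eq:rho}
15/16\le\rho_u(W)\le5/4.
\end{equation}

\paragraph{Step 1. The expansion.} Expanding $\psi_v$ gives
$$z(W)=z(W\setminus v)-\frac1{15}\sum_{X\in\cX_v}G(X,W\setminus v).$$
We will keep expanding the terms of this sum. Every term will have the form $(-1/15)^{|S|}G(Y,W\setminus S)$, where $S\subseteq W$ is connected and contains $v$, a set $X_u\in\cX_u$ has been chosen for each $u\in S$, and $Y$ is the symmetric difference of these sets. We will always have $|S|\le d$. Then $S$ consists of inner vertices, and so $Y\subseteq R$.

The {\em candidates} of a face are its vertices in $W\setminus S$. Every face in $Y$ touches $S$, so it has at most two candidates. If some face in $Y$ has none, then averaging over its spin shows that the term is zero, and we discard it. A term that is not discarded is {\em closed} if $Y=\emptyset$ and {\em open} otherwise.

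In an open term with $|S|<d$, pick a face $F\in Y$ with as few candidates as possible, breaking ties by a fixed rule. Then
\begin{equation}\label{eq:step}
G(Y,W\setminus S)=-\frac1{15}\ \sum_{u}\ \sum_{X\in\cX_u,\ F\in X}G\bigl(Y\triangle X,\,W\setminus(S\cup\{u\})\bigr),
\end{equation}
where $u$ runs over the candidates of $F$. To see this, expand $\psi_u$ for the candidates $u$, and average over the spin of $F$. The products that survive are those in which exactly one candidate contributes a set containing $F$. The right side of \eqref{eq:step} counts each of these once. It also counts products in which two candidates contribute such a set, but these average to zero.

Apply \eqref{eq:step} until every open term has $|S|=d$. The resulting tree of terms depends on $W$ but not on $\tau$.

\paragraph{Step 2. The open terms.} Give an open term weight $2/5$ if some face of $Y$ has only one candidate, and weight $1$ otherwise. Give closed and discarded terms weight zero. We claim that \eqref{eq:step} multiplies the weight by at most $11.2$. For each candidate $u$ there are eight sets $X$. Each consists of $F$, one of the two other faces of its type at $u$, and one of the four even subsets of the three faces of the opposite type.

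Suppose that $F$ has two candidates, so that the term has weight 1. Let $x$ be the third vertex of $F$. For a candidate $u$, the neighbor of $F$ across $ux$ has at most one candidate once $u$ joins $S$. It belongs to $Y\triangle X$ for four of the eight sets $X$. The new terms thus have total weight at most $2(4+4\cdot\frac25)=11.2$.

Suppose instead that $u$ is the only candidate of $F$, so that the term has weight $2/5$. Both neighbors of $F$ at $u$ have at most one candidate once $u$ joins $S$. The four even subsets restrict to the four different subsets of these two neighbors. So at least one of the two belongs to $Y\triangle X$ for six of the eight sets $X$. The new terms have total weight at most $2+6\cdot\frac25=4.4<11.2\cdot\frac25$, which proves the claim.

It follows that there are at most $\frac52\cdot15\cdot11.2^{d-1}$ open terms at the end. The ratio $z(W\setminus S)/z(W\setminus v)$ telescopes into a product of $|S|-1$ factors $\rho_u(\cdot)$, one for each $u\in S\setminus v$, and each factor obeys \eqref{eq:rho}. Dividing the expansion by $z(W\setminus v)$ therefore gives
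\begin{equation}\label{eq:recursion}
\frac1{\rho_v(W)}=1+\sum_{\text{closed terms}}\Bigl(-\frac1{15}\Bigr)^{|S|}\frac{z(W\setminus S)}{z(W\setminus v)}+\eta,
\qquad|\eta|\le\frac52\Bigl(\frac{11.2}{12}\Bigr)^{d-1}\le3\theta^d.
\end{equation}

\paragraph{Step 3. The closed terms.} In a closed term every face occurs an even number of times in the family $(X_u)_{u\in S}$. The set $X_v$ contains two faces of the same type, and these share no vertex besides $v$. Hence $|S|\ge3$.

Distinct closed terms give distinct families. For if two terms with the same family parted in the tree at a face $F$, they would have to use different candidates of $F$. Then $F$ would occur in the sets of all three of its vertices, an odd number of times. So at most $N(S)$ closed terms have a given set $S$.

\paragraph{Step 4. Comparing $\tau$ and $\tau'$.} Write $\rho'$ for the ratios defined by $\tau'$. Let $M$ be the maximum of $|\rho_u(W')-\rho'_u(W')|\,\theta^{-d(u)}$ over all inner vertices $u$ and all sets $W'$ with $u\in W'\subseteq V(R)$. Every $u\in S$ has $d(u)\ge d-|S|$. So, on passing from $\tau$ to $\tau'$, the product $z(W\setminus S)/z(W\setminus v)$ changes by at most $(|S|-1)(5/4)^{|S|-2}M\theta^{d-|S|}$.

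By \eqref{eq:rho} we have $|\rho_v-\rho'_v|\le(5/4)^2\,|1/\rho_v-1/\rho_v'|$. Together with \eqref{eq:recursion} and Lemma~\ref{lem:count}, this gives
$$|\rho_v(W)-\rho_v'(W)|\le M\theta^d\sum_{S\ni v,\ |S|\ge3}(|S|-1)N(S)(12\theta)^{-|S|}+10\,\theta^d\le(0.92M+10)\,\theta^d.$$
This holds for every inner $v$ and every $W\ni v$, so $M\le0.92M+10$, and $M\le125$. The lower bound in \eqref{eq:rho} turns this into the stated bound on logarithms.
\end{proof}

\subsection{Cutting a box}\label{sec:cut}

Theorem~\ref{thm:decay} gives no decay for vertices near the boundary. In the plane this does little harm, since a line across a box comes near the boundary only at its two ends. This is the principle behind the theorem of Martinelli, Olivieri, and Schonmann~\cite{MOS} that weak mixing implies strong mixing in two dimensions. We give a direct argument for our model, using transfer matrices. For a matrix $A$ with positive entries let
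$$\Delta(A)=\max_{\alpha,\alpha',\beta,\beta'}\log\frac{A(\alpha,\beta)\,A(\alpha',\beta')}{A(\alpha,\beta')\,A(\alpha',\beta)}.$$

\begin{theorem}[Birkhoff~\cite{Birkhoff}]\label{thm:birkhoff}
Matrices with positive entries satisfy $\Delta(AB)\le\tanh(\Delta(A)/4)\,\Delta(B)$.
\end{theorem}

Let $R=[0,a]\times[0,b]$, and fix all spins in the half-planes above and below it. Let $\alpha$ and $\beta$ be spins on the columns $[-1,0]\times[0,b]$ and $[a,a+1]\times[0,b]$. The {\em transfer matrix} $A_R(\alpha,\beta)$ is the number of ways to choose the spins in $R$ so that $\Lambda\cap V(R)$ is good. Its entries are positive by Lemma~\ref{lem:fill}.

\begin{theorem}\label{thm:strip}
If $a\ge C\log b$, then $\Delta(A_R)\le C\exp(-ca/\log b)$.
\end{theorem}

\begin{proof}
Let $\ell=\lceil\log(b+1)/\log(1/\theta)\rceil$. We first show that $\Delta(A_R)\le\Delta_0$ whenever $a\ge2\ell$, for an absolute constant $\Delta_0$.

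Delete the constraints at the vertices $(\ell,j)$, $0\le j\le b$. No remaining constraint involves faces on both sides of this line, so the number of ways to fill $R$ is now a function of $\alpha$ times a function of $\beta$. These two factors cancel in the definition of $\Delta$. Restore the deleted constraints one at a time. The one at $v=(\ell,j)$ multiplies the count by a factor $p_v^\tau(\cdot)$, and $d(v)=\min(\ell,j,b-j)$. Theorem~\ref{thm:decay} gives
$$\Delta(A_R)\le2C\sum_{j=0}^b\theta^{\min(\ell,j,b-j)}\le2C\Bigl(\frac2{1-\theta}+1\Bigr)=:\Delta_0.$$

Now divide $R$ into $q=\lfloor(a+1)/(2\ell+1)\rfloor$ boxes $R_1,\dots,R_q$ of width at least $2\ell$, with one column of cells between consecutive boxes. The sets $V(R_i)$ partition $V(R)$. Summing over the spins in the separating columns gives $A_R=A_{R_1}\cdots A_{R_q}$. By Theorem~\ref{thm:birkhoff}, $\Delta(A_R)\le\Delta_0\tanh(\Delta_0/4)^{q-1}$.
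\end{proof}

\section{The mixing time}\label{sec:mixing}

Let $\pi$ be the uniform distribution on the valid configurations of $P$, extended by independent uniform spins on all other faces. Conditioned on the spins outside a box $R$, it is uniform on the ways of filling $R$ that make $\Lambda\cap V(R)$ good. For a function $g$ of the spins of $P$, put
$$\cE_F(g)=\E_\pi\bigl[(g(s^F)-g(s))^2\,\mathbf 1[s^F\mbox{ is valid}]\bigr].$$
This is zero unless $F$ is a face of $P$. The Dirichlet form of the spin chain is $\frac1{4n}\sum_F\cE_F(g)$. For $f\ge0$ write $\Ent f=\E[f\log f]-\E f\log\E f$.

\subsection{The upper bound}

We prove a logarithmic Sobolev inequality by the recursion on overlapping boxes due to Cesi~\cite{Cesi} and to Dai Pra, Paganoni, and Posta~\cite{DPP}; see also~\cite{CP}. Their two-block inequality is the following lemma. We include a short proof by Pinsker's inequality, in the manner of~\cite{CLP}.

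\begin{lemma}\label{lem:twoblock}
Let $\xi$ and $\zeta$ be random variables on a finite probability space whose joint distribution is pointwise within a factor $1\pm\varepsilon$ of the product of their distributions. Then every $f\ge0$ satisfies
$$(1-2\varepsilon)\Ent f\le\E\Ent(f\mid\xi)+\E\Ent(f\mid\zeta).$$
\end{lemma}

\begin{proof}
Assume that $\E f=1$, and put $f_1=\E[f\mid\xi]$ and $f_2=\E[f\mid\zeta]$. By Jensen's inequality,
$$\Ent f_1+\Ent f_2-\Ent f=\E\Bigl[f\log\frac{f_1f_2}f\Bigr]\le\log\E[f_1f_2]\le\E[(f_1-1)(f_2-1)].$$
The last expectation would be zero under the product distribution. So it is at most $\varepsilon\|f_1-1\|_1\|f_2-1\|_1\le\varepsilon\|f-1\|_1^2$, which is at most $2\varepsilon\Ent f$ by Pinsker's inequality. Now substitute $\Ent f_1=\Ent f-\E\Ent(f\mid\xi)$ and the same identity for $f_2$.
\end{proof}

\begin{theorem}\label{thm:lsi}
For every sheet and every function $g$ of its spins, $\Ent_\pi(g^2)\le C\sum_F\cE_F(g)$.
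\end{theorem}

\begin{proof}
For a box $R$, let $e(R)$ be the expected entropy of $g^2$ conditioned on the spins outside $R$. Fix a large absolute constant $L_0$, and let $K$ be given by Lemma~\ref{lem:connect} for $L=L_0$. For a finite set $B$ of faces put
$$H(B)=\sum_{F'\in B}\ \sum_{F\text{ within distance }K\text{ of }F'}\cE_F(g).$$
We will show that $e(R)\le CH(R)$ for all boxes. The theorem follows by taking a box that contains $P$, since $H(R)\le C\sum_F\cE_F(g)$. Let $\gamma(L)$ be the least constant such that $e(R)\le\gamma(L)H(R)$ for all sheets, all $g$, and all boxes with sides at most $L$.

\paragraph{Small boxes.} Let $R$ have sides at most $L_0$, and let $R^+$ be the set of faces within distance $K$ of $R$. Valid flips of faces in $R^+$ divide the valid configurations into connected components of size at most $2^{|R^+|}$, and $\pi$ conditioned on a component is uniform. By Lemma~\ref{lem:connect}, the component of a configuration is determined by its spins outside $R$. Hence $e(R)$ is at most the expected entropy of $g^2$ conditioned on the component.

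The uniform distribution on a finite connected graph satisfies a logarithmic Sobolev inequality, and there are only finitely many graphs of bounded size. So $e(R)\le C\sum_{F\in R^+}\cE_F(g)\le CH(R)$, and $\gamma(L_0)$ is finite.

\paragraph{Larger boxes.} Let $L\ge L_0$ be an integer, and let $k=\lfloor\sqrt{L/2}\rfloor$. Consider a box $R=[0,a]\times[0,b]$ with $L<a\le3L/2$ and $b\le3L/2$. The interval $[a-L,L]$ contains $k$ integer intervals of length $k$ with disjoint interiors. One of them, $[x,y]$, gives a box $O=[x,y]\times[0,b]$ with $H(O)\le H(R)/k$. The boxes $R'=[0,y]\times[0,b]$ and $R''=[x,a]\times[0,b]$ have width at most $L$, their union is $R$, and their intersection is $O$.

Condition on the spins outside $R$. Let $\xi$ and $\zeta$ be the spins of $R$ to the left and to the right of $O$. Their joint distribution is proportional to $I(\xi)\,A_O(\alpha,\beta)\,J(\zeta)$. Here $\alpha$ and $\beta$ are their columns next to $O$, and $I$ and $J$ are the indicators of the constraints to the left and right of $V(O)$. Thus
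$$\Pr(\xi,\zeta)\Pr(\xi',\zeta')\le e^{\Delta(A_O)}\Pr(\xi,\zeta')\Pr(\xi',\zeta),$$
and the reverse inequality holds with $e^{-\Delta(A_O)}$. Summing over $\xi'$ and $\zeta'$ shows that Lemma~\ref{lem:twoblock} applies with $\varepsilon=e^{\Delta(A_O)}-1$. By Theorem~\ref{thm:strip}, $(1-2\varepsilon)(1+1/k)\ge1$ if $L_0$ is large enough. Averaging over the spins outside $R$, we obtain
$$e(R)\le(1+1/k)\bigl(e(R')+e(R'')\bigr),\qquad\mbox{while}\qquad H(R')+H(R'')\le(1+1/k)H(R).$$

Apply this once to reduce the width and once, with the coordinates exchanged, to reduce the height. The result is $\gamma(\lfloor3L/2\rfloor)\le(1+1/k)^4\gamma(L)$. As we iterate from $L_0$, the values of $k$ grow geometrically, so the product of these factors converges. Hence $\gamma$ is bounded.
\end{proof}

We can now prove the conjecture of Hull, Michelen, and Yap.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that, on every sheet of the triangle lattice with $n$ faces, the face-flip chain has $\tmix(\varepsilon)\le Cn\log(n/\varepsilon)$ for all $0<\varepsilon\le1/4$.
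\end{theorem}

\begin{proof}
Suppose that a lazy reversible chain has stationary probabilities at least $\pi_{\min}$, and that $\Ent(g^2)$ is always at most $\kappa$ times its Dirichlet form. Diaconis and Saloff-Coste~\cite{DS} show that its mixing time is then $O\bigl(\kappa\,(\log\log(3/\pi_{\min})+\log(1/\varepsilon))\bigr)$. (Their continuous-time $L^2$ bound carries over to a lazy chain, because an eigenvalue $x\in[0,1]$ satisfies $x^t\le e^{-(1-x)t}$.)

For the spin chain we have $\pi_{\min}\ge2^{-n}$, and Theorem~\ref{thm:lsi} gives $\kappa=O(n)$. By Lemma~\ref{lem:spins}, the face-flip chain and its uniform distribution are the images of the spin chain and of $\pi$. Taking images does not increase total variation distance.
\end{proof}

\subsection{The lower bound}

The proof of the matching bound follows the approach of Hayes and Sinclair~\cite{HS}. Each crease remembers its initial direction for a while, and distant creases evolve almost independently.

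\begin{theorem}\label{thm:lower}
For all sufficiently large $n$, every sheet with $n$ faces has $\tmix(1/4)\ge\frac1{20}\,n\ln n$.
\end{theorem}

\begin{proof}
Let $t=\lfloor\frac1{20}n\ln n\rfloor$ and $r=\lceil10\ln n\rceil$. Here we measure the distance between faces as the $\ell_\infty$ distance between their cells, so faces that share a vertex are at distance at most 1. Greedily choose $k\ge cn/r^2$ faces of $P$ at pairwise distances at least $3r$, and one crease on each. Let $g_i=\pm1$ record the direction of the $i$th crease, and put $\Phi=\sum_ig_i$.

Negating the spins of all up faces preserves validity, commutes with the chain, and negates each $g_i$. Hence $\E_\pi\Phi=0$. Applying Theorem~\ref{thm:lsi} to $1+\delta\Phi$ and letting $\delta\to0$ gives $\Var_\pi\Phi=O(k)$.

Call a sequence of $t$ random choices of a face and a coin {\em tame} if it has no subsequence of $r$ faces in which each shares a vertex with the next. A face shares a vertex with 13 faces, including itself. So the sequence fails to be tame with probability at most $n\,13^r\binom tr n^{-r}\le n^{-10}$. When two runs of the chain use the same tame sequence, a disagreement between them spreads a distance of at most $r$.

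One step changes $g_i$ with probability at most $1/n$. The transition matrix $\mathsf P$ has its eigenvalues in $[0,1]$, so Jensen's inequality gives
$$\langle g_i,\mathsf P^tg_i\rangle_\pi\ge\langle g_i,\mathsf Pg_i\rangle_\pi^t\ge(1-2/n)^t.$$
By the symmetry above, there is thus a valid configuration $s_i$ with $\mathsf P^tg_i(s_i)\ge(1-2/n)^t$.

We combine the $s_i$ into one starting state. Take any valid configuration, and for each $i$ copy $s_i$ onto the box of faces within distance $r+2$ of the $i$th chosen face. Only vertices on the boundaries of these boxes can violate validity. Repair them by applying Lemma~\ref{lem:fill} in turn to four boxes that form a frame of thickness 3 around each copied box. From the resulting valid state, the mean of $\Phi$ after $t$ steps is at least $k\bigl((1-2/n)^t-2n^{-10}\bigr)\ge kn^{-1/9}$.

Changing one of the $t$ random choices creates a disagreement in at most two faces. If both sequences are tame, this changes the final value of $\Phi$ by at most 4. By the Efron--Stein inequality, the variance of $\Phi$ after $t$ steps is $O(t)$. Since $kn^{-1/9}$ is much larger than $\sqrt t$ and $\sqrt k$, Chebyshev's inequality shows that the event $\Phi\ge\frac12kn^{-1/9}$ has probability $1-o(1)$ after $t$ steps and probability $o(1)$ under $\pi$. This event depends only on the MV assignment.
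\end{proof}

\section{Conclusion}

We have shown that face flips randomize a locally valid MV assignment of the triangle lattice in $\Theta(n\log n)$ steps, uniformly over simply connected sheets. This is the same order as for the square grid, where no flip is ever blocked. One local fact, that a blocked face has a flippable neighbor in the situation of Lemma~\ref{lem:neighbor}, played two roles. It let us connect nearby configurations, and it supplied the bound $3/4$ that makes the expansion in Section~\ref{sec:decay} contract.

Several questions remain. Does the chain exhibit cutoff on large hexagons or rhombi? Does the same bound hold for other patterns with equal angles at each vertex, such as the square grid with both diagonals of every square creased? Finally, our results concern local validity only. Can one efficiently sample the MV assignments of the triangle lattice for which the whole sheet folds flat?

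\end{document}
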